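\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist,hyperref}
\newtheorem{theo}{Main Result}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Maps preserving opposition in finite spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the flags of a fixed self-opposite type in a finite thick building of type $\mathsf{A}_n$ ($n\geq3$), $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$ or $\mathsf{F_4}$. We show that every transformation of this set which sends opposite flags to opposite flags is induced by an automorphism of the building. Injectivity, surjectivity and preservation of non-opposition are not assumed. In particular, the opposition graphs of these buildings are cores. The same holds in polar spaces of rank at least $3$ for flags without points and generators, and there some restriction is necessary. Along the way we classify the geometric lines of all Lie incidence geometries of irreducible simply laced type and rank at least $3$, over any field.
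\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A recurring question about spherical buildings is how much of their structure is remembered by the opposition relation. Abramenko and Van Maldeghem \cite{AM} showed that opposition of chambers determines adjacency. Blunck and Havlicek \cite{BH} treated complementary subspaces of a vector space, and Kasikova and Van Maldeghem \cite{KM} introduced \emph{geometric lines} in order to deal with vertices of other buildings. Recently, Busch and Van Maldeghem \cite{BM} classified the geometric lines of most exceptional Lie incidence geometries. They deduced that a transformation of the vertices of type $j$ of a finite building of type $\mathsf{F_4}$, $\mathsf{E_6}$, $\mathsf{E_7}$ or $\mathsf{E_8}$ which preserves both opposition and non-opposition comes from an automorphism. The types $j\in\{2,4,5\}$ of $\mathsf{E_7}$ and $j\leq6$ of $\mathsf{E_8}$ were not covered.

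All these arguments recover the lines from a condition involving both opposition and its negation. They do not apply to a map $\varphi$ which is merely \emph{opposition preserving}, by which we always mean
\[x\equiv y\ \Longrightarrow\ \varphi(x)\equiv\varphi(y),\]
where $\equiv$ denotes opposition. Such a map could a priori identify many flags, and in polar spaces this really happens. We prove that, in rank at least $3$, it happens nowhere else.

Let $\Delta$ be a thick irreducible spherical building of rank $n\geq3$, with types labelled as in \cite{Bou}, and let $j\mapsto j^*$ be the opposition involution on the types. We write $X_J$ for the set of flags of type $J$, and $X_j$ for $X_{\{j\}}$. A non-empty set $J$ of types is \emph{admissible} if $J^*=J$ and
\begin{compactenum}[$-$]
\item $1,n\notin J$ if $\Delta$ has Coxeter type $\mathsf{B}_n$;
\item $1\notin J$ if $\Delta$ has type $\mathsf{D}_n$ with $n\geq5$ odd;
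\item $1,n-1,n\notin J$ if $\Delta$ has type $\mathsf{D}_n$ with $n\geq 4$ even.
\end{compactenum}
So in types $\mathsf{A}_n$, $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$ and $\mathsf{F_4}$ every non-empty self-opposite set is admissible.

\begin{theo}\label{A}
If $\Delta$ is finite and $J$ is admissible, then every opposition preserving map $X_J\to X_J$ is induced by an automorphism of $\Delta$.
\end{theo}

Counterexamples for non-admissible types are given in Section~\ref{outlook}. Finiteness cannot be dropped either, as non-surjective field endomorphisms show.

Behind Main Result~\ref{A} lies a Euclidean rigidity phenomenon, which is easiest to state for vertices. For finite $\Delta$, put $\kappa=\kappa(\Delta)=\nu^{-1/n}$, where $\nu$ is the number of chambers opposite a given chamber.

\begin{theo}\label{B}
Let $\Delta$ be finite and not of type $\mathsf{A}_n$, and let $\{j\}$ be admissible. Then there is, up to isometry, exactly one family of unit vectors $(v(x))_{x\in X_j}$ in Euclidean space with $\<v(x),v(y)\>\leq-\kappa$ whenever $x\equiv y$.
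\end{theo}

To identify the bijections in Main Result~\ref{A} we also need the geometric lines left open in \cite{BM}. Here a short uniform argument is available, which does not use finiteness.

\begin{theo}\label{C}
If $\Delta$ has type $\mathsf{A}_n$, $\mathsf{D}_n$ or $\mathsf{E}_n$ and $J$ is any non-empty set of types, then every geometric line of $X_J$ is a line.
\end{theo}

Main Result~\ref{A} is the combination of Theorem~\ref{core} and Proposition~\ref{auto}. Main Result~\ref{B} is Proposition~\ref{unique}, and Main Result~\ref{C} is Proposition~\ref{GL}.

Let us place these results in their graph-theoretic context. A finite graph is a \emph{core} if all its endomorphisms are automorphisms, so Main Result~\ref{A} implies that the opposition graph on $X_J$ is a core. Cameron and Kazanidis \cite{CK}, Godsil and Royle \cite{GR} and Roberson \cite{Rob} proved that rank $3$ graphs, distance-transitive graphs and strongly regular graphs, respectively, are cores or have a complete core. Opposition graphs have diameter $2$ and usually many orbits on non-edges, so these theorems rarely apply. The idea of studying endomorphisms through \emph{vector colourings}, that is, families of vectors as in Main Result~\ref{B}, is due to Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis \cite{GRRSV}; see also \cite{Rob} and, for recent developments, \cite{CHJKM}. It is conjectured in \cite[\S3.2]{GRRSV} that the opposition graph on the $m$-subspaces of $\F_q^{2m}$ is a core, although its optimal vector colouring is not unique. Proposition~\ref{middle} and Remark~\ref{notUVC} confirm both statements for $m\geq2$.

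Our vectors come from the reflection module of Curtis, Iwahori and Kilmoyer \cite{CIK}. We also rely on the description of the eigenvalues of opposition by Brouwer \cite{Bro} and by De Beule, Mattheus and Metsch \cite{DMM}. The main new ingredient is Lemma~\ref{kernel}, which says that a function from the reflection module that is constant on the vertices opposite $u$ is invariant under the root groups fixing all chambers on $u$. We apply this at both ends of a pair of flags that only just fail to be opposite, and find that the resulting root groups generate the whole group.

\textbf{Outline.} Section~\ref{prelim} collects what we need on buildings, root groups and the reflection module. Section~\ref{lines} deals with geometric lines. In Section~\ref{almost} we study almost opposite flags and prove Main Result~\ref{B}, and in Section~\ref{maps} we prove Main Result~\ref{A}. Section~\ref{appl} treats maps between different buildings and the excluded types.

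\section{Preliminaries}\label{prelim}

\subsection{Buildings and Lie incidence geometries}

Our general references are \cite{AB,Tits}. Throughout, $\Delta$ is thick, irreducible, spherical and of rank $n\geq3$. It has type set $I$, chamber set $\cC$, Weyl group $W=\<s_i\mid i\in I\>$ with longest element $w_0$, and Weyl distance $\delta$. We write $\leq$ for the Bruhat order and $W_K$ for $\<s_i\mid i\in K\>$. The simple roots are $a_i$, and a root \emph{involves} $i$ if its coefficient at $a_i$ is non-zero. An \emph{$i$-panel} is the set of chambers containing a given flag of cotype $i$. Two vertices are \emph{incident} if they lie in a common chamber.

The vertex of type $j$ of a flag $x$ is denoted by $x_j$. Flags $x\in X_J$ and $y\in X_{J^*}$ are opposite if, and only if, $x_j\equiv y_{j^*}$ for all $j\in J$. In that case every chamber on $x$ is opposite some chamber on $y$. Any two flags of the same type have a common opposite. For $j\in J$, the faces of type $J$ of the chambers of a $j$-panel form a \emph{line of type $j$} of the Lie incidence geometry $X_J$. It is well known that the building can be recovered from any one of the geometries $X_j$, in the following sense (see \cite[\S3]{Coh}).

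\begin{fact}\label{collin}
Every isomorphism between point-line geometries $X_j(\Delta)$ and $X_k(\Delta')$, where $\Delta$ and $\Delta'$ are buildings as above, is induced by an isomorphism of buildings.
\end{fact}

The building $\Delta$ is Moufang. The group $G$ generated by its root groups is transitive on the pairs of chambers at any given Weyl distance, and distinct vertices have distinct maximal subgroups as their stabilisers.

\begin{lem}\label{subword}
If $c,c'$ are chambers and $u\leq\delta(c,c')$, then there is a chamber $d\equiv c'$ with $\delta(c,d)=uw_0$.
\end{lem}

\begin{proof}
By transitivity, it suffices to construct one such triple $(c,c',d)$ for each $w=\delta(c,c')$ and $u\leq w$. The case $w=1$ is trivial. Let $w=s_iw'>w'$. If $s_iu<u$, then $s_iu\leq w'$. Take a triple $(c_1,c',d)$ for $w'$ and $s_iu$, and let $c$ be $i$-adjacent to $c_1$ with $\delta(c,d)=uw_0$. If $s_iu>u$, then $u\leq w'$. Take a triple $(c_1,c',d)$ for $w'$ and $u$. As $s_iuw_0<uw_0$, thickness provides $c\neq c_1$ in the $i$-panel of $c_1$ with $\delta(c,d)=uw_0$.
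\end{proof}

In the rest of this section, and in Sections~\ref{almost} and~\ref{maps}, the building $\Delta$ is finite and each $i$-panel has $q_i+1$ chambers.

\subsection{Root groups}

Fix an apartment $\Sigma$ and a chamber $c_0$ of $\Sigma$, and view the roots as half-apartments of $\Sigma$, the positive ones containing $c_0$. The root group $U_\beta$ fixes $\beta$ pointwise, and it fixes every chamber having a vertex in the interior of $\beta$. The group $U=\<U_\beta\mid\beta>0\>$ acts regularly on the chambers opposite $c_0$. The next fact is equivalent to the connectedness of this set of chambers; see \cite[Proposition~7]{Abr} and \cite[Theorem~1.5]{MR}.

\begin{fact}\label{co}
The groups $U_{a_i}$, $i\in I$, generate $U$, unless $\Delta$ is the building of $\mathsf{Sp}_{2n}(2)$ or of $\mathsf{F_4}(2)$.
\end{fact}

We write roots of $\mathsf{F_4}$ as strings of coefficients. Let $B=\{1231,1232,1242,1342,2342\}$ if $\Delta$ is $\mathsf{F_4}(2)$, and let $B$ be the set of all positive roots otherwise. In both cases $N=\<U_\beta\mid\beta\in B\>$ is normal in $U$.

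\begin{lem}\label{generation}
If $J$ is admissible, then $N$ is contained in the group $Q$ generated by all $U_{a_i}$ with $i\in I$ and all $U_{-a_i}$ with $i\notin J$.
\end{lem}

\begin{proof}
Only the exceptions of Fact~\ref{co} need attention. There $U_\beta=\{1,g_\beta\}$. For $\beta\neq\pm\gamma$, the commutator $[g_\beta,g_\gamma]$ equals $g_{\beta+\gamma}$ if the angle between $\beta$ and $\gamma$ is $120^\circ$. It equals $g_{\beta+\gamma}g_{\beta+2\gamma}$ if the angle is $135^\circ$ and $\gamma$ is short, and it is trivial for all other angles.

For $\mathsf{Sp}_{2n}(2)$ we use the root system $\mathsf{C}_n$. Commutators give $g_{e_i-e_k}\in Q$ for $i<k$. Since $n\notin J$, the group $Q$ contains a representative of $s_n$, and so $g_{e_i+e_n}\in Q$ for $i<n$. Now $[g_{e_i-e_n},g_{e_k+e_n}]$ and $[g_{2e_n},g_{e_i-e_n}]$ supply the remaining positive roots.

For $\mathsf{F_4}(2)$, the group $Q$ contains $g_{1100}$ and $g_{0011}$, and hence
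\begin{align*}
g_{1220}&=[g_{0100},[g_{1100},g_{0010}]], & g_{0121}&=[g_{0010},[g_{0100},g_{0011}]],\\
g_{1231}&=[g_{0010},[g_{1100},g_{0121}]], & g_{1231}g_{1242}&=[g_{1220},g_{0011}].
\end{align*}
Commutators with $g_{0001}$, $g_{0100}$ and $g_{1000}$ then give $g_{1232}$, $g_{1342}$ and $g_{2342}$.
\end{proof}

\subsection{The reflection module}

For a function $f$ on $\cC$, let $(A_wf)(c)$ be the mean of $f(d)$ over the $q_w$ chambers $d$ with $\delta(c,d)=w$. Put $A_i=A_{s_i}$. The operators $A_w$ span the Hecke algebra of $\Delta$, which is presented by the braid relations and $(A_i-1)(A_i+q_i^{-1})=0$.

Let $M$ be the real vector space with basis $(\alpha_i)_{i\in I}$ and the symmetric form given by $\<\alpha_i,\alpha_i\>=1$ and $\<\alpha_i,\alpha_j\>=-c_{ij}\leq0$ for $i\neq j$. Here $(q_i+1)(q_j+1)c_{ij}^2$ is $0$, $q_i$ or $q_i+q_j$ according as the order $m_{ij}$ of $s_is_j$ is $2$, $3$ or $4$. Since $c_{ij}\leq\cos(\pi/m_{ij})$, the form is positive definite. Let $(\omega_i)_{i\in I}$ be the dual basis. As for fundamental weights, connectedness of the diagram implies $\<\omega_i,\omega_j\>>0$ for all $i,j$. Define self-adjoint operators
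\[t_i m=m-(1+q_i^{-1})\<m,\alpha_i\>\alpha_i,\qquad\text{so that}\qquad t_i^{-1}m=m-(1+q_i)\<m,\alpha_i\>\alpha_i.\]
For $i\neq j$ and $a=(1+q_i^{-1})c_{ij}$ one computes $t_i\alpha_j=\alpha_j+a\alpha_i$ and
\begin{equation}\label{rank2}
\begin{aligned}
t_jt_i\alpha_j&=a\alpha_i &&\text{if } m_{ij}=3,\\
t_jt_i\alpha_j&=a\alpha_i+q_i^{-1}\alpha_j,\quad t_it_jt_i\alpha_j=q_i^{-1}\alpha_j &&\text{if } m_{ij}=4.
\end{aligned}
\end{equation}
The braid relations follow, so $A_i\mapsto t_i$ extends to a representation $A_w\mapsto t_w$. It is absolutely irreducible, because a non-zero submodule contains some $\alpha_i$ and then all of them. Let $\sigma$ be the isometry $\alpha_i\mapsto\alpha_{i^*}$ of $M$.

\begin{lem}\label{positive}
\begin{compactenum}[$(i)$]
\item If $ws_j>w$, then all coefficients of $t_w\alpha_j$ are non-negative, and that of $\alpha_i$ is positive if, and only if, the root $wa_j$ involves $i$.
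\item We have $t_{w_0}=-\kappa\sigma$.
\end{compactenum}
\end{lem}

\begin{proof}
$(i)$ For $w\in W_{\{i,j\}}$ this is read off from \eqref{rank2}. For general $w\neq1$, choose $i$ with $ws_i<w$, write $w=w'v$ with $w'$ shortest in $wW_{\{i,j\}}$, and apply induction to $t_{w'}\alpha_i$ and $t_{w'}\alpha_j$.

$(ii)$ The operator $\sigma t_{w_0}$ commutes with all $t_i$, so it is a scalar. Its determinant is $\pm q_{w_0}^{-1}=\pm\kappa^n$. The scalar is negative by $(i)$, since $t_{w_0}\alpha_j=-q_j^{-1}t_{w_0s_j}\alpha_j$.
\end{proof}

Let $V$ be the space of maps $\Phi\colon\cC\to M$ with $A_i\Phi=t_i\circ\Phi$ for all $i$. Equivalently, the values of $\Phi$ on any $i$-panel differ by multiples of $\alpha_i$, and their sum is orthogonal to $\alpha_i$. For $\Phi\in V$ and $m\in M$ we get the \emph{averaging formula}
\begin{equation}\label{average}
q_w^{-1}\sum_{d:\,\delta(c,d)=w}\<\Phi(d),m\>=\<\Phi(c),t_wm\>.
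\end{equation}
The element $\sum_wq_wA_wA_{w^{-1}}$ is central in the Hecke algebra \cite[Chapters~7 and~8]{GP}, so it acts on $M$ as a positive scalar $\zeta$. We give $V$ the $G$-invariant inner product $\<\Phi,\Psi\>=\zeta^{-1}\sum_c\<\Phi(c),\Psi(c)\>$.

The number $\<\Phi(c),\omega_i\>$ depends only on the vertex $c_i$ of $c$. So each vertex $u$ determines a vector $p_u\in V$ by
\[\<\Phi,p_{c_i}\>=\<\Phi(c),\omega_i\>\qquad(\Phi\in V),\]
and $gp_u=p_{gu}$ for $g\in G$. The map $d\mapsto t_{\delta(d,c)}\omega_i$ belongs to $V$, and by \eqref{average} it has the defining property of $p_{c_i}$. Hence
\begin{equation}\label{gram}
p_{c_i}(d)=t_{\delta(d,c)}\omega_i\qquad\text{and}\qquad\<p_{c_i},p_{d_j}\>=\<\omega_i,t_{\delta(c,d)}\omega_j\>.
\end{equation}

\begin{lem}\label{monotone}
For $u\in X_i$ and $v\in X_j$ put $e(u,v)=\<\omega_i,\omega_j\>-\<p_u,p_v\>$.
\begin{compactenum}[$(i)$]
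\item We have $e(u,v)\geq0$, with equality exactly when $u$ and $v$ are incident.
\item If $i=j$, the least positive value of $e$ is taken exactly on the pairs of distinct collinear vertices.
\item The largest value of $e$ is taken exactly when $u$ and $v$ lie in opposite chambers.
\end{compactenum}
\end{lem}

\begin{proof}
Let $u=c_i$ and $v=d_j$. Let $w=s_{k_1}\cdots s_{k_l}$ be a reduced expression of $\delta(c,d)$, with prefixes $w_{(r)}=s_{k_1}\cdots s_{k_r}$. By \eqref{gram}, $e(u,v)$ is the coefficient of $\alpha_i$ in
\[\omega_j-t_w\omega_j=(1+q_j^{-1})\sum_{r:\,k_r=j}t_{w_{(r-1)}}\alpha_j.\]
By Lemma~\ref{positive}, every term contributes non-negatively. We may choose $w$ freely in its double coset $W_{I\setminus\{i\}}wW_{I\setminus\{j\}}$.

Take $w$ shortest and suppose $w\neq1$. Then $k_1=i$, $k_l=j$, and all roots $w_{(r-1)}a_{k_r}$ involve $i$. So the sum is non-empty and every term contributes positively. This proves $(i)$. If $i=j$, then the first term is $\alpha_j$, and it is the only one exactly when $w=s_j$. This proves $(ii)$.

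Now take $w$ longest and suppose $w\neq w_0$. Then $ws_j>w$, and $wa_j$ involves $i$, since otherwise $ws_j\in W_{I\setminus\{i\}}w$. So prolonging $w$ via $ws_j$ to $w_0$ strictly increases the coefficient, which proves $(iii)$.
\end{proof}

\subsection{The least eigenvalue of opposition}

Let $J=J^*$. We identify functions on $X_J$ with functions on $\cC$ fixed by all $A_i$ with $i\notin J$. Then $A_{w_0}$ is the normalised adjacency operator of the opposition graph on $X_J$. For $j\in J$ and $x\in X_J$ we put
\[\omega^j=\omega_j+\omega_{j^*}\qquad\text{and}\qquad p^j(x)=p_{x_j}+p_{x_{j^*}}.\]
By \eqref{gram} and Lemma~\ref{positive}, we have $\|p^j(x)\|=\|\omega^j\|$ and
\begin{equation}\label{opp}
\<p^i(x),p^j(y)\>=-\kappa\<\omega^i,\omega^j\>\qquad\text{whenever } x\equiv y.
\end{equation}
By Lemma~\ref{monotone}$(i)$, the vector $p^j(x)$ determines $x_j$ and $x_{j^*}$. Let $\cE_J$ be the space of all functions
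\[X_J\to\R,\qquad y\mapsto\sum_{k\in J}\<\Phi_k,p_{y_k}\>,\qquad\text{where }\Phi_k=\Phi_{k^*}\in V.\]
By definition, $V$ is the space of module homomorphisms $M\to\R^{\cC}$, so the $M$-isotypic component of $\R^\cC$ is $V\otimes M$. Lemma~\ref{positive}$(ii)$ shows that $\cE_J$ consists of the functions on $X_J$ in this component on which $A_{w_0}$ acts as $-\kappa$.

\begin{fact}[{\cite{Bro}, \cite[\S2]{DMM}, \cite[Chapter~9]{GP}}]\label{springer}
The irreducible modules of the Hecke algebra correspond bijectively to the irreducible complex $W$-modules $E$. The module corresponding to $E$ contributes to the functions on $X_J$ only if $W_{I\setminus J}$ fixes a non-zero vector of $E$. For a reflection $r$ conjugate to $s_i$, put $q(r)=q_i$ and $\epsilon(r)=\dim\ker(r+1)/\dim E$. The eigenvalues of $A_{w_0}$ on the module corresponding to $E$ have absolute value $\prod_rq(r)^{-\epsilon(r)}$, the product running over all reflections. They are positive if $w_0$ acts trivially on $E$.
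\end{fact}

\begin{prop}\label{least}
If $J$ is admissible, then the least eigenvalue of $A_{w_0}$ on the functions on $X_J$ is $-\kappa$, and its eigenspace is $\cE_J$.
\end{prop}

\begin{proof}
We have $\kappa=\prod_rq(r)^{-1/n}$. Let $E$ contribute a negative eigenvalue. It suffices to show that $\epsilon(r)\geq1/n$ for all $r$, with equality throughout only if $E$ is the reflection representation $E_0$ of $W$. Indeed, the module $M$, which contributes $-\kappa$, must then be the one corresponding to $E_0$.

Suppose first that $W$ is simply laced, and let $E_i=\ker(s_i+1)$. The sum of the $E_i$ is a non-zero submodule, so it is $E$, and $\epsilon(r)\geq1/n$. If equality holds, the sum is direct. For non-adjacent $i\neq j$ we then have $(s_j-1)E_i\subseteq E_i\cap E_j=0$. For adjacent $i,j$, the sign character of $\<s_i,s_j\>$ does not occur in $E$, which gives $(s_i-1)(s_j-1)=1$ on $E_i$. The diagram is a tree, so transporting a non-zero vector of $E_1$ along its edges by the maps $s_j-1$ yields $n$ vectors spanning a copy of $E_0$.

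Now let $W$ have type $\mathsf{B}_n$ or $\mathsf{F_4}$. Then $w_0$ is central and acts as $-1$ on $E$. It is a product of $n$ conjugates of $s_n$, so $\epsilon(s_n)\geq1/n$. The conjugates of $s_1$ generate a normal subgroup $W'$ of type $\mathsf{D}_n$. It acts non-trivially: in type $\mathsf{F_4}$ it contains $w_0$, and in type $\mathsf{B}_n$ the element $s_n\in W_{I\setminus J}$ would otherwise act as $-1$. So $W'$ has no fixed vectors, and the previous paragraph gives $\epsilon(s_1)\geq1/n$. In case of equality, $E$ restricts to a multiple of $E_0$ on $W'$. Hence $E=E_0\otimes E'$ for an irreducible $W/W'$-module $E'$. As $n\geq3$, the equality $\epsilon(s_n)=1/n$ then forces $E'$ to be trivial.
\end{proof}

\begin{coro}\label{pullback}
Let $J$ be admissible.
\begin{compactenum}[$(i)$]
\item Let $(v(x))_{x\in X_J}$ be unit vectors with $\<v(x),v(y)\>\leq-\kappa$ whenever $x\equiv y$. Then all these inequalities are equalities, and the coordinate functions of $v$ belong to $\cE_J$.
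\item If $K=K^*$ and $\varphi\colon X_J\to X_K$ is opposition preserving, then $f\circ\varphi\in\cE_J$ for all $f\in\cE_K$.
\end{compactenum}
\end{coro}

\begin{proof}
By Proposition~\ref{least}, the mean of $\<v,A_{w_0}v\>$ is at least $-\kappa$, with equality only if all coordinates lie in $\cE_J$. This gives $(i)$. For $(ii)$, use \eqref{opp} and apply $(i)$ to $p^k(\varphi(x))/\|\omega^k\|$ for each $k\in K$.
\end{proof}

\section{Round-up triples and geometric lines}\label{lines}

In this section $\Delta$ may be infinite, and $J\neq\varnothing$ is arbitrary. Following \cite{KM}, three distinct members of $X_J$ form a \emph{round-up triple} if no flag is opposite exactly one of them. A non-empty subset of $X_J$ is a \emph{geometric line} if each flag of type $J^*$ is opposite none, or all but exactly one, of its members. Lines are geometric lines. A geometric line has at least three members, and any three of them form a round-up triple.

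For $x\in X_J$ and $d\in\cC$, let $\delta(x,d)$ be the shortest element of the coset $W_{I\setminus J}\delta(c,d)$, where $c$ is any chamber on $x$.

\begin{lem}\label{roundup}
Let $\{x,x',x''\}$ be a round-up triple in $X_J$.
\begin{compactenum}[$(i)$]
\item For every chamber $d$, the elements $\delta(x,d)$ and $\delta(x',d)$ are comparable in the Bruhat order.
\item There is a type $j\in J$ such that $x,x',x''$ agree in all other types.
\item If $x$ and $x'$ lie on a line $L$, then $x''\in L$. Every geometric line containing $x$ and $x'$ then equals $L$.
\end{compactenum}
\end{lem}

\begin{proof}
Put $u=\delta(x,d)$ and choose $d'$ with $\delta(d,d')=u^{-1}w_0$. A face of $d'$ is opposite $x$, and hence opposite another member of the triple, say $x'$. So $d'$ is opposite a chamber $c'$ on $x'$. Following a minimal gallery from $d'$ to $d$, we find $\delta(c',d)=w_0v$ with $v\leq w_0u$. Hence $\delta(c',d)\geq u$, and so $\delta(x',d)\geq u$. Thus each of $\delta(x,d)$, $\delta(x',d)$, $\delta(x'',d)$ is bounded above by one of the other two. It follows that two of them are equal and bound the third. This proves $(i)$.

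Suppose that $x$ and $x'$ differ in two types $j$ and $k$. Choose chambers $c$ on $x$ and $c'$ on $x'$. We may assume $s_js_k\leq\delta(c,c')$. Lemma~\ref{subword} gives $d\equiv c'$ with $\delta(c,d)=s_js_kw_0$. Let $d'$ be the chamber of the $k^*$-panel of $d$ which is not opposite $c'$. Then $\delta(c,d')=s_jw_0$ and $\delta(c',d')=s_kw_0$. The corresponding cosets of $W_{I\setminus J}$ are incomparable, contrary to $(i)$. So any two members of the triple differ in exactly one type, and $(ii)$ follows.

In $(iii)$, let $L$ come from a $j$-panel, and let $d$ be the chamber of that panel on $x$. Then $\delta(x,d)=1$ and $\delta(x',d)=s_j$. The first paragraph gives $\delta(x'',d)=s_j$, so $x''\in L$. A proper subset of $L$ has a common opposite, so it is not a geometric line.
\end{proof}

\begin{prop}\label{GL}
If $\Delta$ is simply laced, then every round-up triple of $X_J$ lies on a line, and every geometric line is a line.
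\end{prop}

\begin{proof}
By Lemma~\ref{roundup}$(iii)$, we need only show that two members $x,x'$ of a round-up triple are collinear. Choose chambers $c$ on $x$ and $c'$ on $x'$ with $w=\delta(c,c')$ shortest, and a minimal gallery joining them. If its length were even, its middle chamber $d$ would have $\delta(x,d)$ and $\delta(x',d)$ of equal length. They would then be equal by Lemma~\ref{roundup}$(i)$, giving $w=1$. So the length is odd. The same argument, applied to a third chamber of the middle panel, shows that $w$ is a reflection $r_\beta$, with $\beta>0$.

Choose $j$ with $\<\beta,a_j\>>0$. Then $ws_j<w$, so $j\in J$. If $\beta=a_j$, then $x$ and $x'$ are collinear. Otherwise $\gamma=\beta-a_j$ is a positive root and $w=r_\gamma s_jr_\gamma$. By minimality of $w$, the root $\gamma$ involves a type in $J$.

We work in an apartment through $c$ and $c'$, with fundamental chamber $c$. The walls of $a_j,\gamma,\beta$ are the walls of a residue $R$ which is a projective plane, and none of them contains $x$. Hence $x$ and $x'=r_\beta x$ project to chambers $b$ and $b'=r_\beta b$ of $R$. These are opposite in $R$, and $\delta(x,b)=\delta(x',b')=:u$. For every chamber $d$ of $R$ we have $\delta(x,d)=u\,\delta(b,d)$ and $\delta(x',d)=u\,\delta(b',d)$, with lengths adding.

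Write $b=(P,L)$ and $b'=(P',L')$ as point-line flags of $R$. Choose a point $P''$ on $L$ different from $P$ and $L\cap L'$, and let $d=(P'',P''P')$. Then $\delta(b,d)$ and $\delta(b',d)$ are the two distinct elements of length $2$. This contradicts Lemma~\ref{roundup}$(i)$.
\end{proof}

\section{Almost opposite flags}\label{almost}

In this section $\Delta$ is finite and $J$ is admissible. For $j\in J$ and $x,y\in X_J$, we write $x\approx_jy$, and call $x$ and $y$ \emph{almost opposite}, if they lie in chambers $c$ and $d$ with $\delta(c,d)=s_jw_0$. Then $y\approx_{j^*}x$, and $x_k\equiv y_{k^*}$ for all $k\in J\setminus\{j\}$. The group $G$ is transitive on the pairs with $x\approx_jy$.

Let $\cF_J$ be the space of functions $F\colon X_J\times X_J\to\R$ which are constant on the opposite pairs and satisfy $F(x,\cdot),F(\cdot,x)\in\cE_J$ for all $x$. It is invariant under $G$ and under interchanging the variables. Our aim is to show that its members are also constant on the pairs $x\approx_jy$. Two nodes need separate treatment, and we call them \emph{critical}: the middle node $m$ of $\mathsf{A}_{2m-1}$ and node $7$ of $\mathsf{E_7}$.

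\subsection{Three lemmas on the reflection module}

\begin{lem}\label{kernel}
Let $u$ be a vertex, and let $\Phi\in V$ be such that $\<\Phi,p_v\>$ has the same value $\gamma$ for all $v\equiv u$. Then $\Phi(c)=t_{\delta(c,b)}\Phi(b)$ for every chamber $c$, where $b$ is the projection of $c$ onto $u$. In particular, $\Phi$ is fixed by each element of $G$ that fixes all chambers on $u$.
\end{lem}

\begin{proof}
Let $u$ have type $j$. We use induction on the length of $w=\delta(b,c)$, which is shortest in $W_{I\setminus\{j\}}w$. Write $w=w's_k>w'$, and let $c_1$ be the chamber of the $k$-panel of $c$ with $\delta(b,c_1)=w'$.

Let $c'\neq c_1$ be any chamber of this panel. Every $d$ with $\delta(c',d)=w^{-1}w_0$ is opposite $b$, so $d_{j^*}\equiv u$. By \eqref{average},
\[\<\Phi(c'),t_{w^{-1}w_0}\omega_{j^*}\>=\gamma.\]
Therefore $\Phi(c')-\Phi(c)$ is a multiple of $\alpha_k$ orthogonal to $t_{w^{-1}w_0}\omega_{j^*}$. The minimality of $w$ implies that $w'a_k$ involves $j$. So the positive root $w_0wa_k=-w_0w'a_k$ involves $j^*$, and Lemma~\ref{positive}$(i)$ gives
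\[\<\alpha_k,t_{w^{-1}w_0}\omega_{j^*}\>=\<t_{w_0w}\alpha_k,\omega_{j^*}\>>0.\]
Hence $\Phi(c')=\Phi(c)$ for all such $c'$. Thus $\Phi(c)=(A_k\Phi)(c_1)=t_k\Phi(c_1)$, and induction applies.
\end{proof}

\begin{lem}\label{invariance}
Let $x$ be the face of type $J$ of $c_0$. Suppose that $y\mapsto\sum_{k\in J}\<\Phi_k,p_{y_k}\>$, where $\Phi_k=\Phi_{k^*}\in V$, is constant on the flags opposite $x$. Let $\beta\in B$, $g\in U_\beta$ and $k\in J$. Then $\<\Phi_k,p_{gv}\>=\<\Phi_k,p_v\>$ for all $v\equiv x_{k^*}$. If $\beta$ involves $k$ or $k^*$, then $g\Phi_k=\Phi_k$.
\end{lem}

\begin{proof}
Let $z$ be the flag of $\Sigma$ opposite $x$. For $h$ in the stabiliser of $x$, which contains $U$ and $Q$, put $f_k(h)=\<\Phi_k,p_{hz_k}\>$. The sum of the $f_k$ is constant. Each of the root groups generating $Q$ moves at most one vertex of $z$. So right multiplication by it preserves all the $f_k$ but at most one, and therefore all of them. By Lemma~\ref{generation}, for $h\in U$ we obtain
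\[f_k(gh)=f_k(h\cdot h^{-1}gh)=f_k(h).\]
As $U$ is transitive on the vertices opposite $x_{k^*}$, the first assertion follows.

Since $\Phi_k=\Phi_{k^*}$, the vector $(g^{-1}-1)\Phi_k$ is orthogonal to $p_v$ both for all $v\equiv x_{k^*}$ and for all $v\equiv x_k$. If $\beta$ involves $k$ or $k^*$, then Lemma~\ref{kernel} shows that $g$ fixes this vector. So $(g^{-1}-1)^2\Phi_k=0$. As $g$ is orthogonal, $g\Phi_k=\Phi_k$.
\end{proof}

\begin{lem}\label{path}
Let $x\in X_J$, $i\in J$ and $\Phi\in V$. Suppose that $\<\Phi,p^i(y)\>=\gamma$ for all $y$ with $x\approx_iy$. Let $i=k_0,k_1,\ldots,k_r$ be a path of distinct nodes in the diagram with $k_1,\ldots,k_r\notin J$. Then $\<\Phi(b),\alpha_{k_l}\>=0$ for $1\leq l\leq r$ and every chamber $b$ on $x$. If also $\<\Phi,p^i(y)\>=\gamma$ for all $y\equiv x$, then this holds for $l=0$ as well.
\end{lem}

\begin{proof}
Put $m_{-1}=t_{w_0}\omega^i=-\kappa\omega^i$ and $m_l=t_{k_l}^{-1}m_{l-1}$. Then $m_l=t_w\omega^i$ for $w=s_{k_l}\cdots s_{k_0}w_0\in W_{I\setminus J}s_iw_0$. So \eqref{average} gives $\<\Phi(b),m_l\>=\gamma$ for $0\leq l\leq r$, and also for $l=-1$ under the additional hypothesis. Now $m_l-m_{l-1}=\mu_l\alpha_{k_l}$, where
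\[\mu_0=(1+q_i)\kappa\<\omega^i,\alpha_i\>>0\qquad\text{and}\qquad\mu_l=(1+q_{k_l})c_{k_{l-1}k_l}\mu_{l-1}>0\quad(l\geq1).\]
The assertions follow.
\end{proof}

\subsection{The non-critical nodes}

\begin{prop}\label{key}
Let $F\in\cF_J$ and $j\in J$.
\begin{compactenum}[$(i)$]
\item If $j$ is not critical, then $F$ is constant on the pairs $x\approx_jy$.
\item Let $J=\{j\}$ with $j$ critical, and let $x\approx_jy$. In type $\mathsf{A}_{2m-1}$, the value $F(x,y)$ depends only on the point $x\cap y$ and the hyperplane $x+y$. In type $\mathsf{E_7}$, it depends only on the symp (the vertex of type $1$) through $x$ and $y$.
\end{compactenum}
\end{prop}

\begin{proof}
If $\Delta$ is $\mathsf{F_4}(2)$, we may assume $j\in\{1,2\}$, by applying a duality. Let $x$ and $y$ be the faces of type $J$ of the chambers $c_0$ and $s_jw_0c_0$ of $\Sigma$. Since $\cF_J$ is $G$-invariant, the set
\[G_0=\{g\in G\mid F(gx,gy)=F(x,y)\text{ for all }F\in\cF_J\}\]
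is a subgroup. For $(i)$ we must show that $G_0=G$.

Let $\beta\in B$ involve $j$ or $j^*$, and let $g\in U_\beta$. Write $F(x,y')=\sum_k\<\Phi_k,p_{y'_k}\>$ for $y'\in X_J$. By Lemma~\ref{invariance}, each summand has the same value at $y'=gy$ as at $y'=y$. Indeed, its first assertion applies if $k\neq j^*$, and its second if $k=j^*$. As $gx=x$, we get $U_\beta\leq G_0$. Interchanging the roles of $x$ and $y$ gives $U_{s_jw_0\beta}\leq G_0$ for the same roots $\beta$.

Let $W_1$ be generated by the reflections $r_\beta$ for which both $U_\beta$ and $U_{-\beta}$ lie in $G_0$. Then $G_0$ contains representatives of all elements of $W_1$. If $W_1=W$, then these reflections meet every conjugacy class of reflections, so $G_0$ contains all root groups and $G_0=G$.

For $\mathsf{F_4}(2)$, the set $B$ is stable under $s_1$ and $s_2$, and all its members involve $1$ and $2$. As $w_0=-1$, we have $r_\beta\in W_1$ for all $\beta\in B$. Consecutive members of $B$ differ by $a_4,a_3,a_2,a_1$, and the reflections in two consecutive members generate a group containing the corresponding $s_i$. So $W_1=W$.

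In all other cases, let $u=x_{j^*}$ and $v=y_j$. We have shown that $W_1$ contains the reflection in every wall of $\Sigma$ strictly separating $u$ from $v$. These are the walls crossed by a minimal gallery from $u$ to $v$. Their reflections generate $W$, unless the gallery omits some type. In the latter case $u$ and $v$ are incident with a common vertex $z$ of $\Sigma$. We exclude this, identifying vertices with weights, so that incident vertices have positive inner product.

If $j\neq j^*$, then $v=-u$, and no such $z$ exists. If $j=j^*$, then $u$ is the fundamental weight $\lambda_j$ and $v=-\lambda_j+a_j$. Let $\theta$ be the dominant root in $Wa_j$. The tables of \cite{Bou} show that $\lambda_j-\theta$ is a non-negative combination of simple roots in all cases at hand. These are $2\leq j\leq n-1$ in $\mathsf{B}_n$, $2\leq j\leq n-2$ in $\mathsf{D}_n$, $j\in\{2,4\}$ in $\mathsf{E_6}$, $j\neq7$ in $\mathsf{E_7}$, and all $j$ in $\mathsf{E_8}$ and $\mathsf{F_4}$. Now $u$ and $v$ are conjugate under the stabiliser of $z$, so $2\<\lambda_j,z\>=\<a_j,z\>$. An element of the stabiliser of $u$ moves $z$ to a dominant weight $z'$, and then
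\[0<2\<\lambda_j,z'\>\leq\<\theta,z'\>\leq\<\lambda_j,z'\>.\]
This contradiction proves $(i)$.

In $(ii)$, the vertices $x$ and $y$ are $m$-spaces meeting in a point, or two non-collinear points of a symp. They are opposite in the residue $R$ of $\{x\cap y,x+y\}$ or of that symp, and $R$ is irreducible. So the argument for opposite vertices shows that $G_0$ contains the root groups of all roots whose wall is a wall of $R$. The group these generate is transitive on the opposite pairs of type $j$ of $R$.
\end{proof}

\subsection{Points of Lie incidence geometries of type $\mathsf{E_{7,7}}$}

\begin{prop}\label{E7}
If $\Delta$ has type $\mathsf{E_7}$, then every $F\in\cF_{\{7\}}$ is constant on the pairs $x\approx_7y$.
\end{prop}

\begin{proof}
The vertices of types $7,6,5,1$ are the points, lines, planes and symps. Subtracting a multiple of $\<p_x,p_y\>$, we may assume that $F$ vanishes on opposite pairs. Write $F(x,y)=\<\Phi_x,p_y\>$. By \eqref{average} with $w=w_0$, we have $\Phi_x(b)\in\omega_7^\perp$ for all chambers $b$ on $x$.

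Let $\xi$ be a symp on $x$, and let $b$ contain $x$ and $\xi$. Let $w$ be the longest element of $W_{I\setminus\{1\}}$. By \eqref{average}, the number $\<\Phi_x(b),t_w\omega_7\>$ is the value attached to $\xi$ by Proposition~\ref{key}$(ii)$. The operator $t_w$ fixes $\omega_1$. It acts on $\omega_1^\perp$ as a negative scalar, by Lemma~\ref{positive}$(ii)$ for type $\mathsf{D_6}$. So $t_w\omega_7\in\mu\omega_1+\R\omega_7$ with $\mu>0$. Hence $\<\Phi_x,p_\xi\>$ does not depend on the point $x$ of $\xi$.

Let $\omega_1',\ldots,\omega_6'$ be the basis of $\omega_7^\perp$ dual to $\alpha_1,\ldots,\alpha_6$. Let $v$ be a vertex of type $k\leq6$ incident with $x$. The mean of $\Phi_x(b)$ over the chambers $b$ containing $x$ and $v$ is orthogonal to all $\alpha_l$ with $l\neq k,7$, so it is a multiple of $\omega_k'$. Therefore, for $l\leq6$ with $l\neq k$:
\begin{quote}
$(*)$ the mean of $\<\Phi_x,p_z\>$ over the vertices $z$ of type $l$ incident with $x$ and $v$ is $\mu_{kl}\<\Phi_x,p_v\>$, where $\mu_{kl}=\<\omega_k',\omega_l'\>/\<\omega_k',\omega_k'\>>0$.
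\end{quote}
Every symp on a line or plane $v$ contains all points of $v$. So $(*)$ with $l=1$ shows that $f(v)=\<\Phi_x,p_v\>$ is independent of the point $x$ of $v$. By $(*)$ with $(k,l)=(5,6)$, the function $f$ has the same sum on all line pencils of a given plane. The incidence matrix of a finite projective plane is invertible, so $f$ is constant on the lines of each plane. By connectedness it is constant on all lines. Finally, $(*)$ with $(k,l)=(1,6)$ shows that $\<\Phi_x,p_\xi\>$ is independent of both $x$ and $\xi$.
\end{proof}

\subsection{Uniqueness of the vector colouring}

\begin{prop}\label{unique}
Let $\{j\}$ be admissible and let $\Delta$ not have type $\mathsf{A}_n$. A family $(v(x))_{x\in X_j}$ of unit vectors satisfies $\<v(x),v(y)\>\leq-\kappa$ for all $x\equiv y$ if, and only if, $\<v(x),v(y)\>=\<p_x,p_y\>/\|\omega_j\|^2$ for all $x,y$.
\end{prop}

\begin{proof}
One direction is \eqref{opp}. Conversely, $F(x,y)=\<v(x),v(y)\>$ lies in $\cF_{\{j\}}$ by Corollary~\ref{pullback}. It is constant on the almost opposite pairs by Proposition~\ref{key}$(i)$ or Proposition~\ref{E7}. Write $F(x,y)=\<\Phi_x,p_y\>$, and let $b$ be a chamber on $x$. By Lemma~\ref{path}, $\Phi_x(b)$ is orthogonal to all $\alpha_k$ with $k\neq j$. Since $\<\Phi_x(b),\omega_j\>=F(x,x)=1$, we get $\Phi_x(b)=\omega_j/\|\omega_j\|^2$. So $\Phi_x$ and $p_x/\|\omega_j\|^2$ agree on the chambers on $x$. By Lemma~\ref{kernel} they are equal.
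\end{proof}

\section{Opposition preserving maps}\label{maps}

In this section $\Delta$ is finite. An \emph{endomorphism} of $X_J$ is an opposition preserving map $X_J\to X_J$. Some power of any endomorphism is idempotent. So all endomorphisms are bijective as soon as the identity is the only idempotent one.

\subsection{The middle Grassmannian}

We use the equality case of the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{Tan}. For a point or hyperplane $P$ of $\F_q^{2m}$, let $S_P$ be the set of $m$-spaces incident with $P$. Then the largest sets of $m$-spaces without two complementary members are exactly the sets $S_P$.

\begin{prop}\label{middle}
If $\Delta$ has type $\mathsf{A}_{2m-1}$, then every endomorphism of $X_m$ is bijective.
\end{prop}

\begin{proof}
Let $\varphi$ be an endomorphism whose image $C$ is as small as possible. For every $g\in G$, the endomorphism $\varphi g\varphi$ also has image $C$, so each fibre of $\varphi$ meets $gC$ exactly once. Averaging over $g$ shows that all fibres have the same size.

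Let $P$ be a point. The function $\<p_P,p_y\>$ of $y\in X_m$ takes two values, so the characteristic function of $S_P$ lies in $\R+\cE_{\{m\}}$. Members of $\cE_{\{m\}}$ have mean zero. Hence Corollary~\ref{pullback}$(ii)$ gives $|\varphi^{-1}(S_P)|=|S_P|$. It follows that $\varphi^{-1}(S_P)=S_{P'}$ for some point or hyperplane $P'$. Let $\mathcal P$ be the set of all $P'$ so obtained. Every $m$-space is incident with a member of $\mathcal P$, and $m$-spaces with the same image are incident with the same members.

Suppose that the points in $\mathcal P$ lie in one $m$-space and the hyperplanes in $\mathcal P$ all contain another. A common complement of these two spaces is then incident with no member of $\mathcal P$, a contradiction. So some $m$-space is spanned by points of $\mathcal P$ or is an intersection of hyperplanes of $\mathcal P$. Its fibre is a singleton. Hence $C=X_m$.
\end{proof}

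\begin{remark}\label{notUVC}
Main Result~\ref{B} fails here. Take a non-constant function $f$ on the points. The characteristic functions of the sets $S_P$ for points $P$, and those of the sets $S_H$ for hyperplanes $H$, both span $\R+\cE_{\{m\}}$. So there is a function $f'$ on the hyperplanes such that
\[F(x,y)=\sum_{P\subseteq x\cap y}f(P)+\sum_{H\supseteq x+y}f'(H)\]
vanishes for $x=y$. Then $F$ is symmetric, vanishes on opposite pairs, and has its rows in $\cE_{\{m\}}$. It is non-zero, as it takes the value $f(P)+f'(H)$ for each incident pair $(P,H)$. The Gram matrix of the vectors $p_x$ is positive definite on $\cE_{\{m\}}$. Adding a small multiple of $F$ therefore gives a different Gram matrix with the same entries on the diagonal and on opposite pairs.
\end{remark}

\subsection{Extending flags}

\begin{lem}\label{section}
Let $K\subsetneq J$ be admissible sets. There is no opposition preserving map $\psi\colon X_K\to X_J$ with $x\subseteq\psi(x)$ for all $x$.
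\end{lem}

\begin{proof}
Suppose that $\psi$ exists, and pick $k\in J\setminus K$. For each $i\in K$, the function
\[F_i(x,y)=\<p^k(\psi(x)),p^i(y)\>\]
belongs to $\cF_K$, by Corollary~\ref{pullback}$(ii)$ and by \eqref{opp} applied to $\psi(x)\equiv\psi(y)$.

Assume first that $K$ is not the middle node of $\mathsf{A}_{2m-1}$. We can join $k$ to a node $i\in K$ by a path meeting $K$ only in $i$, in such a way that $i$ is not critical, or $K=\{7\}$ in type $\mathsf{E_7}$. Indeed, $7$ is an end node of $\mathsf{E_7}$, and in type $\mathsf{A}_{2m-1}$ the set $K$ has nodes on both sides of $m$. By Proposition~\ref{key}$(i)$ or Proposition~\ref{E7}, $F_i$ is constant on the pairs $x\approx_iy$. Apply Lemma~\ref{path} to $\Phi=p^k(\psi(x))$ and a chamber $b$ on $\psi(x)$. It gives $\<\Phi(b),\alpha_k\>=0$. But $\Phi(b)=\omega^k$ by \eqref{gram}, a contradiction.

Now let $K=\{m\}$ in type $\mathsf{A}_{2m-1}$. We may take $k<m$. By Proposition~\ref{key}$(ii)$, there is a function $f$ with $F_m(x,y)=f(x\cap y,x+y)$ whenever $x\cap y$ is a point. Fix a hyperplane $H$ and an $(m+1)$-space $Y\subseteq H$. Let $P$ be a point of an $m$-space $x\subset Y$, and choose $y$ with $x\cap y=P$ and $x+y=H$. Then
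\[\tfrac12f(P,H)=\<p_{\psi(x)_k},p_y\>+\<p_{\psi(x)_{k^*}},p_y\>.\]
The second term does not depend on $P$, since $\psi(x)_{k^*}+y=\psi(x)_{k^*}+H$. The intersection $\psi(x)_k\cap y$ is $P$ or $0$. So, by Lemma~\ref{monotone}$(iii)$, the function $f(\cdot,H)$ takes exactly two values on the points of $x$. The larger one is taken precisely on $\psi(x)_k$, and the difference of the two does not depend on $x$.

Let $T$ be the set of points of $Y$ where $f(\cdot,H)$ is maximal. Each hyperplane of $Y$ that meets $T$ does so in a $k$-space. As $m\geq2$ and $k<m$, the set $T$ is a proper subspace of $Y$. Comparing a hyperplane of $Y$ that contains $T$ with one that does not, we see that $T$ is a single point. Then $f(\cdot,H)$ is constant on the other points of $Y$. This is absurd for a hyperplane $x$ of $Y$ missing $T$.
\end{proof}

\subsection{Bijectivity}

\begin{theorem}\label{core}
If $J$ is admissible, then every endomorphism of $X_J$ is bijective.
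\end{theorem}

\begin{proof}
We use induction on $|J|$. By Proposition~\ref{middle}, we may assume that $J$ is not the middle node of $\mathsf{A}_{2m-1}$. Let $\varphi$ be an idempotent endomorphism.

\textbf{Claim 1.} \emph{If $j\in J$ is not critical, or if $J=\{j\}$, then $\varphi(x)_j=x_j$ for all $x$.}

Let $v(x)=(p^k(\varphi(x)))_{k\in J}\in V^J$. This vector determines $\varphi(x)$. The function $F(x,y)=\<v(x),v(y)\>$ lies in $\cF_J$ by Corollary~\ref{pullback}. Let $\gamma_0$ be its value on the opposite pairs. By Proposition~\ref{key}$(i)$ or Proposition~\ref{E7}, it has a constant value $\gamma_1$ on the pairs $x\approx_jy$.

Suppose that $\gamma_1=\gamma_0$. We have $A_{w_0}v=-\kappa v$ and $A_{s_jw_0}=A_j^{-1}A_{w_0}$. So $\gamma_0$ is the mean of $-\kappa\<v,v\>$ over $\cC$, and $\gamma_1$ is the mean of $-\kappa\<v,A_j^{-1}v\>$. The self-adjoint operator $A_j^{-1}$ has eigenvalues $1$ and $-q_j$. Hence $A_jv=v$, that is, $v$ is constant on $j$-panels. Since $F$ is symmetric, the same holds for $j^*$.

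Thus $\varphi=\psi\rho$, where $\rho$ maps a flag to its face of type $K=J\setminus\{j,j^*\}$. An endomorphism is not constant, so $K$ is non-empty, and hence admissible. Opposite flags of type $K$ extend to opposite flags of type $J$, so $\psi\colon X_K\to X_J$ is opposition preserving. Now $\rho\psi$ is an idempotent endomorphism of $X_K$, and so it is the identity by induction. This contradicts Lemma~\ref{section}.

Therefore $\gamma_1\neq\gamma_0$. If $\varphi(x)_j\neq x_j$, then Lemma~\ref{subword} with $u=s_j$ gives $y\in X_J$ with $x\approx_jy$ and $\varphi(x)\equiv y$. Since $v(\varphi(x))=v(x)$, we obtain $\gamma_1=F(x,y)=F(\varphi(x),y)=\gamma_0$. This proves Claim~1.

\textbf{Claim 2.} \emph{If $k\in J$ is critical and $J\neq\{k\}$, then $\varphi(x)_k=x_k$ for all $x$.}

Let $i=k_0,\ldots,k_r=k$ be a shortest path from $J\setminus\{k\}$ to $k$. By Claim~1 we have $p^i(y)=p^i(\varphi(y))$. So
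\[F(x,y)=\<p_{\varphi(x)_k},p^i(y)\>\]
belongs to $\cF_J$, with value $\gamma=-\kappa\<\omega_k,\omega^i\>$ on the opposite pairs. By Proposition~\ref{key}$(i)$ it is constant on the pairs $x\approx_iy$. Taking for $x$ a flag fixed by $\varphi$, we find that this constant is $\<\omega_k,t_i^{-1}t_{w_0}\omega^i\>=\gamma$.

Now let $x$ be arbitrary, let $b$ be a chamber on $x$, and put $z=\varphi(x)_k$. Lemma~\ref{path} gives $\<p_z(b),\alpha_{k_l}\>=0$ for $0\leq l<r$. In the notation of Lemma~\ref{monotone},
\[p_z(b)=\omega_k-\sum_{h\in I}e_h\alpha_h,\qquad\text{where } e_h=e(b_h,z)\geq0.\]
We have $e_i=0$, because $b_i=\varphi(x)_i$ is incident with $z$. If $l<r$ and $e_{k_l}=0$, then $0=\<p_z(b),\alpha_{k_l}\>=\sum_{h\neq k_l}e_hc_{hk_l}$, so $e_{k_{l+1}}=0$. Hence $e_k=0$, which means that $z=x_k$. This proves Claim~2.

Together, the two claims show that $\varphi$ is the identity.
\end{proof}

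\subsection{End of the proof}

\begin{prop}\label{auto}
If $J$ is admissible, then every bijective endomorphism $\varphi$ of $X_J$ is induced by an automorphism of $\Delta$.
\end{prop}

\begin{proof}
By finiteness, $\varphi$ also preserves non-opposition, and hence round-up triples. By Lemma~\ref{roundup}$(ii)$, the image of a line $L$ consists of flags differing in a single type $\pi(L)$.

Let $L$ and $L'$ be lines defined by opposite panels. Non-opposition is a bijection between them, and hence between their images. This forces $\pi(L')=\pi(L)^*$. For otherwise, opposition of $x\in\varphi(L)$ and $x'\in\varphi(L')$ would be the conjunction of a condition on $x$ and a condition on $x'$. Two panels of the same type have a common opposite, so $\pi(L)$ depends only on the type $j$ of $L$. We denote it by $\pi(j)$, and note that $\pi(j^*)=\pi(j)^*$.

Since $X_J$ is connected by lines and $\varphi$ is surjective, $\pi$ is a permutation of $J$. Two flags share their vertex of type $j$ exactly when they are connected by lines of the other types. So there are surjections $\varphi_j\colon X_j\to X_{\pi(j)}$ with $\varphi(x)_{\pi(j)}=\varphi_j(x_j)$. They are bijections, as one sees by comparing cardinalities along the cycles of $\pi$. Two vertices with types in $J$ are opposite exactly when their types are opposite and they lie in opposite members of $X_J$. So the maps $\varphi_j$ preserve opposition in both directions, and therefore geometric lines.

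Fix $j\in J$. We claim that $\varphi_j$ is an isomorphism of point-line geometries. In the simply laced case this follows from Proposition~\ref{GL}. Otherwise $j=j^*$, and by Proposition~\ref{unique} the map $\varphi_j$ preserves the normalised inner products of the vectors $p_u$. By Lemma~\ref{monotone}$(ii)$ it preserves collinearity in both directions, and the claim follows from Lemma~\ref{roundup}$(iii)$.

By Fact~\ref{collin}, some automorphism $g$ of $\Delta$ induces $\varphi_j$. Let $k\in J$ and $v\in X_k$. Then $\varphi_k(v)$ and $g(v)$ are incident with the same vertices of type $\pi(j)$. These form a non-empty proper subset of $X_{\pi(j)}$. By maximality, its stabiliser in $G$ equals both the stabiliser of $\varphi_k(v)$ and that of $g(v)$. So $\varphi_k(v)=g(v)$, and $g$ induces $\varphi$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Maps between different buildings}

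\begin{coro}
Let $\Delta$ and $j$ be as in Main Result~\ref{B}. Let $\Delta'$ be a finite thick irreducible spherical building of rank at least $3$, and let $K$ be any non-empty self-opposite set of its types. If $\varphi\colon X_j(\Delta)\to X_K(\Delta')$ is opposition preserving, then $\kappa(\Delta')\leq\kappa(\Delta)$. In case of equality, $\varphi$ is injective and preserves non-opposition.
\end{coro}

\begin{proof}
Pick $k\in K$ and consider the unit vectors $v(x)=p^k(\varphi(x))/\|\omega^k\|$, formed in $\Delta'$. By \eqref{opp}, $\<v(x),v(y)\>=-\kappa(\Delta')$ whenever $\varphi(x)\equiv\varphi(y)$. So Corollary~\ref{pullback}$(i)$ gives the inequality. Suppose that equality holds. By Proposition~\ref{unique} and Lemma~\ref{monotone}, $\<v(x),v(y)\>$ equals $1$ only if $x=y$, and equals $-\kappa$ only if $x\equiv y$.
\end{proof}

Equality holds, for instance, between $\mathsf{F_4}(q)$ and $\mathsf{E_6}(q)$, where $\kappa=q^{-6}$, and between ${}^2\mathsf{E_6}(q)$ and $\mathsf{E_7}(q)$, where $\kappa=q^{-9}$.

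Over arbitrary fields, we can remove the restrictions on the vertex type in \cite[Proposition~6.1]{BM}.

\begin{coro}
Let $\Delta$ and $\Delta'$ be thick buildings, both of type $\mathsf{E_7}$ or both of type $\mathsf{E_8}$, and let $j$ be any type. Every surjection $X_j(\Delta)\to X_j(\Delta')$ which preserves opposition and non-opposition is induced by an isomorphism of buildings.
\end{coro}

\begin{proof}
The map is injective, because distinct vertices have distinct sets of opposites. So it and its inverse preserve geometric lines. Now apply Proposition~\ref{GL} and Fact~\ref{collin}.
\end{proof}

\subsection{Further outlook}\label{outlook}

The admissibility hypothesis cannot simply be deleted. Suppose that a finite polar space has an ovoid and a spread. Send each point to the point of the ovoid in the same member of the spread. This is a non-injective endomorphism of $X_1$, as observed in \cite{CK}. It applies to $\mathsf{Q}^+(7,q)$ with $q$ even, and hence by triality to all three end nodes of $\mathsf{D_4}$. It also applies to $\mathsf{Q}(6,3^h)$. The points of that quadric have the same opposition graph as the points of the split Cayley hexagon, so Main Result~\ref{A} does not extend to type $\mathsf{G_2}$.

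There are also examples of unbounded rank. Let $b$ be a non-degenerate alternating form on $\F_{q^2}^{2m}$, with $m\geq2$. Consider the symplectic polar space of rank $2m$ over $\F_q$ defined by $\mathrm{Tr}\circ b$. Each point $x$ lies on the totally isotropic line $\F_{q^2}x$. If $x\equiv y$, then $b$ does not vanish on $x\times y$, and so the lines $\F_{q^2}x$ and $\F_{q^2}y$ are opposite. Hence $(x,L)\mapsto(x,\F_{q^2}x)$ is a non-injective endomorphism of $X_{\{1,2\}}$, and its image is not a clique.

We have not classified the endomorphisms for non-admissible types or in rank $2$. It would be interesting to know whether all non-bijective ones arise from spreads, as the examples above do.

\begin{thebibliography}{99}
\bibitem{Abr} P.~Abramenko, \emph{Twin Buildings and Applications to S-Arithmetic Groups}, Lecture Notes in Math. 1641, Springer, 1996.
\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.
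\bibitem{AM} P.~Abramenko and H.~Van Maldeghem, On opposition in spherical buildings and twin buildings, \emph{Ann. Comb.} \textbf{4} (2000), 125--137.
\bibitem{BH} A.~Blunck and H.~Havlicek, On bijections that preserve complementarity of subspaces, \emph{Discrete Math.} \textbf{301} (2005), 46--56.
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem{Bro} A.~E.~Brouwer, The eigenvalues of oppositeness graphs in buildings of spherical type, \emph{Contemp. Math.} \textbf{531} (2010), 1--10.
\bibitem{BM} S.~Busch and H.~Van Maldeghem, Lines and opposition in Lie incidence geometries of exceptional type, arXiv:2602.01110.
\bibitem{CK} P.~J.~Cameron and P.~A.~Kazanidis, Cores of symmetric graphs, \emph{J. Aust. Math. Soc.} \textbf{85} (2008), 145--154.
\bibitem{CHJKM} L.~Ciardo, I.~Hebbeker, G.~Joubert, J.~Krei{\ss} and A.~Mottet, Schrijver--Delsarte rigidity in association schemes and undecidability of quantum graph homomorphism, arXiv:2609.20678.
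\bibitem{Coh} A.~M.~Cohen, Point-line characterizations of buildings, in: \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. 1181, Springer, 1986, 191--206.
\bibitem{CIK} C.~W.~Curtis, N.~Iwahori and R.~Kilmoyer, Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs, \emph{Publ. Math. IH\'ES} \textbf{40} (1971), 81--116.
\bibitem{DMM} J.~De Beule, S.~Mattheus and K.~Metsch, An algebraic approach to Erd\H{o}s--Ko--Rado sets of flags in spherical buildings, \emph{J. Combin. Theory Ser. A} \textbf{192} (2022), 105657.
\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem{GRRSV} C.~Godsil, D.~E.~Roberson, B.~Rooney, R.~\v{S}\'amal and A.~Varvitsiotis, Graph homomorphisms via vector colorings, arXiv:1610.10002.
\bibitem{GR} C.~Godsil and G.~F.~Royle, Cores of geometric graphs, \emph{Ann. Comb.} \textbf{15} (2011), 267--276.
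\bibitem{KM} A.~Kasikova and H.~Van Maldeghem, Vertex opposition in spherical buildings, \emph{Des. Codes Cryptogr.} \textbf{68} (2013), 285--318.
\bibitem{MR} B.~M\"uhlherr and M.~Ronan, Local to global structure in twin buildings, \emph{Invent. Math.} \textbf{122} (1995), 71--81.
\bibitem{Rob} D.~E.~Roberson, Homomorphisms of strongly regular graphs, \emph{Algebr. Comb.} \textbf{2} (2019), 481--497.
\bibitem{Tan} H.~Tanaka, Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 903--910.
\bibitem{Tits} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.
\end{thebibliography}

\end{document}
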